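\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\Pt}{\mathrm{P}}
\newcommand{\PR}{\mathrm{P}_{\R}}
\newcommand{\NPR}{\mathrm{NP}_{\R}}
\newcommand{\PHR}{\mathrm{PH}_{\R}}
\newcommand{\RPH}{\mathrm{RPH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\Pos}{\mathrm{PosSLP}}
\newcommand{\poly}{/\mathrm{poly}}
\newcommand{\person}[1]{\textsc{#1}}

\begin{document}
\title{A Constant-Free Description of\\ Real Polynomial Time on Binary Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Real Polynomial Time on Binary Inputs}
\institute{}
\maketitle

\begin{abstract}
We characterize the sets of binary strings which Blum--Shub--Smale machines
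with arbitrary real constants decide in polynomial time. They are exactly
those that reduce to the sign problem for straight-line programs on a fixed
sequence of succinctly defined open sets of bounded dimension. All of them lie
in $\exists\R\poly\cap\forall\R\poly$.

For the real polynomial hierarchy we show that constants are worth precisely
polynomial Boolean advice: $\BP(\PHR)=\RPH\poly$. Together with the recent
inclusion of $\RPH$ in the counting hierarchy, this lowers the bound
$\PSPACE\poly$ of Cucker and Grigoriev to $\CH\poly$. The conjecture
$\BP(\PR)=\Pt^{\Pos}\poly$ remains open; we prove it equivalent to a statement
about integer polynomials.
\end{abstract}

\section{Introduction}
What does a computer gain from knowing a real number exactly?

To make this precise, take a machine in the model of \person{Blum},
\person{Shub}, and \person{Smale} \cite{BSS,BCSS}, equip it with finitely many
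arbitrary real constants, and feed it binary strings. The languages decided in
polynomial time form the \emph{Boolean part} $\BP(\PR)$. One gain is evident:
the digits of a constant can hold polynomial advice. Whether there is any other
has been studied since the 1990s. \person{Allender}, \person{B\"urgisser},
\person{Kjeldgaard-Pedersen}, and \person{Miltersen} \cite{ABKM} showed that
machines without constants decide exactly $\Pt^{\Pos}$, where $\Pos$ asks
whether an integer given by a straight-line program is positive. They
conjectured that
\begin{equation}\label{eq:conj}
 \BP(\PR)\;=\;\Pt^{\Pos}\poly\enspace.
\end{equation}
The best general upper bound known to us is the one of \person{Cucker} and
\person{Grigoriev} from 1997 \cite{CG}. It is $\PSPACE\poly$, for $\PR$ as well
as for the whole polynomial hierarchy $\PHR$.

\medskip
The difficulty is precision. After $n$ squarings a machine holds $2^{-2^n}$, so
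its answer may depend on the $2^n$-th digit of a constant, and no advice string
is that long. Nondeterminism does not obviously help either. One can guess the
constants, but the values that work for all inputs of length $n$ are cut out by
exponentially many inequalities, and the guess has to be checked.

\medskip
We therefore do not try to recover the constants. We replace them by
polynomially many other tuples. Each of these may lead to wrong answers, but
each is recognized by a short list of inequalities, and on every input the
majority is right. Conversely, we show that finitely many constants can store a
point from each of infinitely many sets defined by such lists. The two
directions together describe $\BP(\PR)$ exactly, by a variant of $\Pos$ in which
no real constant occurs. The first one also determines the Boolean part of
$\PHR$. We do not prove~\eqref{eq:conj} itself.

\medskip
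Section~\ref{sec:model} fixes notation and quotes two bounds from real
algebraic geometry. Section~\ref{sec:main} contains the description of
$\BP(\PR)$, with one inclusion in Section~\ref{sec:store} and the other in
Section~\ref{sec:eliminate}. Section~\ref{sec:more} derives the new upper
bounds and the identity $\BP(\PHR)=\RPH\poly$. Section~\ref{sec:circuits}
extends the bounds to circuits whose constants change with the input length.

\subsection{Related Work}
Boolean parts are well understood for restricted machines. With addition and
order only, the polynomial time classes and hierarchy yield their classical
counterparts with advice \cite{K94,CK95}. \person{Koiran}'s weak model, which
charges for repeated multiplication, yields $\Pt\poly$ \cite{K97}. For
unrestricted machines far less is known, cf.\ \cite[Section~8.1]{BC}. The main
result is that parallel polynomial time has Boolean part $\PSPACE\poly$
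\cite{CG}. Algebraic constants add nothing to $\Pt^{\Pos}$ \cite{ABKM}, and
neither do finitely many operations that are semi-algebraic over $\Q$
\cite{Mamino}. Both papers leave arbitrary constants open.

Without constants, the levels of $\PHR$ give the classes
$\exists\R,\Sigma_2\R,\ldots$, whose union is called $\RPH$ \cite{SS,HMMP}.
After \person{Andrews}, \person{Garg}, and \person{Schost} had placed complex
feasibility in the counting hierarchy \cite{AGS}, two recent preprints did the
same for real sentences \cite{Meiburg,OpenAI}. They concern polynomials with
integer coefficients. We use them only in Corollary~\ref{cor:CH}.

Our combinatorial tool is the \emph{majority-certificates lemma} of
\person{Aaronson} and \person{Drucker} \cite{AD}. They devised it to replace
quantum advice by a quantum witness and classical advice, and
Proposition~\ref{prop:guess} follows the same plan for real numbers. Counting
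sign vectors to limit the information in real parameters goes back to
\cite{GJ,CG}. Newton iteration as a source of exponentially many digits is used
in \cite{Tiwari,ABKM,Mamino}.

\subsection{Machines, Programs, and Boolean Parts}\label{sec:model}
A BSS machine performs $+,-,\times,\div$ and comparisons of real numbers at
unit cost; see \cite{BCSS} for details. Unless stated otherwise it may use
finitely many real constants.

\begin{definition}
\begin{itemize}
\item[a)] $\PR$ is the class of problems decidable by BSS machines in
polynomial time. Placing $\ell$ alternating blocks of polynomially many real
quantifiers, the first existential, in front of a $\PR$-predicate gives
$\Sigma^\ell_\R$. We write $\NPR=\Sigma^1_\R$ and
$\PHR=\bigcup_\ell\Sigma^\ell_\R$.
\item[b)] The \emph{Boolean part} of a class $\mathcal C$ is
$\BP(\mathcal C)=\{A\cap\{0,1\}^*:A\in\mathcal C\}$.
\item[c)] A \emph{$\Sigma_\ell$-formula} is a prenex formula over
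$(\R,0,1,+,-,\times,<)$ with $\ell$ alternating, possibly empty, quantifier
blocks, the first existential. $\Sigma_\ell\R$ consists of the languages that
many-one reduce in polynomial time to the true $\Sigma_\ell$-sentences, and
$\Pi_\ell\R$ of their complements. We write $\exists\R=\Sigma_1\R$,
$\forall\R=\Pi_1\R$, and $\RPH=\bigcup_\ell\Sigma_\ell\R$.
\end{itemize}
\end{definition}
The suffix $\poly$ denotes Boolean advice of polynomial length. A single
constant $\omega=\sum_{i\ge1}w_i3^{-i}$ stores any infinite bit string
$w_1w_2\ldots$, and a machine reads the first $n$ bits in $O(n)$ steps. Hence
\begin{equation}\label{eq:easy}
 \Pt^{\Pos}\poly\subseteq\BP(\PR)\qquad\text{and}\qquad
 \Sigma_\ell\R\poly\subseteq\BP(\Sigma^\ell_\R)\enspace.
\end{equation}

A \emph{program} is a straight-line program which starts from $1$ and variables
$X_1,\ldots,X_k$ and uses $+,-,\times$. Its \emph{length} is the number of
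instructions, which is at least one. The polynomial computed by a program of
length $s$ has degree at most $2^s$ and coefficients of bit size $2^{O(s)}$.
A point of $\R^k$ is \emph{generic} if its coordinates are algebraically
independent over $\Q$. Generic points are dense. Norms are Euclidean, and
logarithms are to base~2.

\begin{fact}[\cite{Warren}, see also \cite{GJ}]\label{fact:signs}
There is an absolute constant $C$ such that any $r\ge1$ real polynomials of
degree at most $d\ge1$ realize at most $(Crd)^k$ vectors of signs in
$\{-,0,+\}^r$ on $\R^k$.
\end{fact}

\begin{fact}[\cite{Renegar}, see also {\cite[Chapter~14]{BPR}}]\label{fact:QE}
For each $w$ there is a constant $C$ with the following property. Consider a
prenex formula with at most $w$ quantifier blocks, $v$ free and bound
variables, and $r$ integer polynomials of degree at most $d$ and bit size at
most $\tau$, where $v,r,d\ge2$. Put $B=(rd)^{v^C}$. Then the formula is
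equivalent over $\R$ to a quantifier-free one in at most $B$ integer
polynomials of degree at most $B$ and bit size at most $\tau B$.
\end{fact}

\section{The Boolean Part of Real Polynomial Time}\label{sec:main}
$\Pos$ asks for the sign of a program without variables. We admit a bounded
number of variables and let them range over a set on which the sign does not
change.

\begin{definition}
\begin{itemize}
\item[a)] A \emph{region of size $s$} in $\R^k$ is a non-empty set
\[U=\{u\in\R^k: g_1(u)>0,\ldots,g_r(u)>0\}\enspace,\]
where $g_1,\ldots,g_r$, $r\ge1$, have programs of total length at most $s$.
\item[b)] A \emph{polynomial sequence of regions} is a sequence
$\cU=(U_j)_{j\ge1}$ of regions in one space $\R^k$, $k\ge1$, whose sizes are
bounded by a polynomial in $j$. It need not be computable.
\item[c)] An instance of $\Pos(\cU)$ consists of an index $j$ in unary and a
program for some $f\in\Z[X_1,\ldots,X_k]$. It is promised that $f\ge0$
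throughout $U_j$ or $f\le0$ throughout $U_j$. The question is whether $f$ takes
a positive value on $U_j$.
\end{itemize}
\end{definition}
By $\Pt^{\Pos(\cU)}$ we mean the languages decided by polynomial time Turing
machines all of whose queries keep the promise. A non-zero integer polynomial
vanishes at no generic point. So, under the promise and for every generic
$u\in U_j$,
\begin{equation}\label{eq:generic}
 f\text{ takes a positive value on }U_j\quad\Longleftrightarrow\quad f(u)>0
 \enspace.
\end{equation}

\begin{theorem}\label{thm:main}
It holds
\[\BP(\PR)\;=\;\bigcup_{\cU}\Pt^{\Pos(\cU)}\enspace,\]
where $\cU$ ranges over all polynomial sequences of regions.
\end{theorem}
A region may have doubly exponentially small diameter. It then contains no
rational point with a short binary expansion, so neither inclusion is a matter
of writing down digits.

\subsection{Solving $\Pos(\cU)$ by Means of Real Constants}\label{sec:store}
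By \eqref{eq:generic}, the inclusion `$\supseteq$' follows from

\begin{proposition}\label{prop:store}
For every polynomial sequence of regions $\cU$ there is a BSS machine which, on
input $J$ in unary, outputs a generic point of $U_J$ in polynomial time.
\end{proposition}
We shall store points $a_j\in U_j$ in a rapidly converging sum
$\sum_j\delta_ja_j$. To reach $a_J$, the machine must subtract the earlier
terms with much higher precision than the sum reveals them. We therefore choose
points whose precision can be restored.

\begin{lemma}\label{lem:attractor}
For each $k$ there is a constant $K$ with the following property. For every
region $U\subseteq\R^k$ of size $s$ there are a point $a\in\R^k$ and a rational
map $N$, computed by a program with divisions of length at most $Ks$, such that
for all $0<\rho\le2^{-2^{Ks}}$:
\begin{itemize}
\item[i)] $\|a\|\le1/\rho$;
\item[ii)] if $\|z-a\|\le\rho$, then $z\in U$, the program does not divide by
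zero on input $z$, and $\|N(z)-a\|\le\|z-a\|^2/(2\rho)$.
\end{itemize}
\end{lemma}
\begin{proof}
All implied constants depend on $k$ only. Let $g$ be the product of the
polynomials defining $U$. On the set $\{g\ne0\}$ consider the map
$H(z)=z-\nabla g(z)/g(z)$. Its Jacobian matrix is $A/g^2$, where
\[A=g^2I-g\,\nabla^2g+\nabla g\,(\nabla g)^{T}\enspace.\]
Put $\Delta=\det A$. By the product rule the first and second derivatives of
$g$ have programs of length $O(s)$, and hence so do $\Delta$ and the entries
of~$A$.

We first find a small regular value of $H$. The set of critical values is
\[E=\{b:\exists z\;\; g(z)\ne0\,\wedge\,\Delta(z)=0\,\wedge\,
      g(z)(z-b)=\nabla g(z)\}\enspace.\]
By Fact~\ref{fact:QE} it has a quantifier-free description by $2^{O(s)}$
non-zero polynomials of degree $2^{O(s)}$. By Sard's Theorem it has no interior
point. So $E$ lies in the zero set of the product of these polynomials, which
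has degree $D\le2^{O(s)}$. Consequently some $b\in\{0,\ldots,D\}^k$ is not in
$E$. This $b$ has a program of length $O(s)$.

Put $h(z)=g(z)(z-b)-\nabla g(z)$. Newton's map for the equation $H(z)=b$ is
\[N(z)=z-\frac{g(z)\,\operatorname{adj}(A(z))\,h(z)}{\Delta(z)}\enspace.\]
It has a program of length $O(s)$ which divides only by $\Delta(z)$.

The function $g(z)\exp(-\|z-b\|^2/2)$ is positive on $U$, vanishes on the
boundary of $U$, and tends to zero at infinity. It thus attains its maximum
over $U$ at some $a\in U$. Its gradient vanishes there, which means $h(a)=0$.
As $b\notin E$, we have $\Delta(a)\ne0$. So $a$ is a regular solution of
$H(z)=b$, and $\|N(z)-a\|=O(\|z-a\|^2)$ near $a$, with a constant depending on
$U$. Hence i) and ii) hold for all sufficiently small $\rho$.

It remains to bound $\rho$. Let $R$ be the set of those $\rho>0$ for which
\emph{some} $a$ satisfies i) and ii). We have just seen that $R\ne\emptyset$.
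A point which works for $\rho$ also works for every smaller radius. After
squaring norms and clearing the denominator $\Delta$, the set $R$ is defined by
a formula with two quantifier blocks, $2k+1$ variables, and $O(s)$ polynomials
of degree and bit size $2^{O(s)}$. By Fact~\ref{fact:QE}, $\sup R$ is infinite
or a positive root of a non-zero integer polynomial of bit size $2^{O(s)}$.
Cauchy's bound gives $\sup R>2^{-2^{Ks}}$ for a suitable $K$. Take a point $a$
which works for $\rho=2^{-2^{Ks}}$.
\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:store}]
Let $a_j$ and $N_j$ be given by Lemma~\ref{lem:attractor} for $U_j$. Choose a
non-constant polynomial $q$ with natural coefficients such that $q(j)$ is at
least $K$ times the size of $U_j$. Put
\[\rho_j=2^{-2^{q(j)}},\qquad \delta_j=(\rho_1\cdots\rho_j)^3,\qquad
  \gamma=\sum_{j\ge1}\delta_ja_j\in\R^k\enspace.\]
Since $q$ is strictly increasing, we have $\rho_1\le1/4$,
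$\rho_{j+1}\le\rho_j^2$, and $\delta_j\ge\rho_j^6$. Moreover
$\sum_j\delta_j\le1$. By i), the series for $\gamma$ converges and
\begin{equation}\label{eq:tail}
 \frac1{\delta_j}\Big\|\sum_{i>j}\delta_ia_i\Big\|
 \;\le\;\sum_{i>j}\rho_i^2\;\le\;2\rho_{j+1}^2\;\le\;\frac{\rho_j}2\enspace.
\end{equation}
The machine has $2k+1$ constants. One of them holds the programs for
$N_1,N_2,\ldots$ in its digits. The others are the coordinates of $\gamma$ and
those of a vector $\xi$ with $\|\xi\|\le1$, the latter chosen algebraically
independent over $\Q(\gamma)$.

On input $J$, the machine computes $\rho_j$ and $\delta_j$ for $j\le J$ by
repeated squaring. Put $\eta=\rho_J^8$. For $j=1,\ldots,J$ in turn it computes
a point $\tilde a_j$ with $\|\tilde a_j-a_j\|\le\eta$, starting from
\[z_j=\frac1{\delta_j}\Big(\gamma-\sum_{i<j}\delta_i\tilde a_i\Big)\enspace.\]
By \eqref{eq:tail} and the accuracy of the earlier points,
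\[\|z_j-a_j\|\;\le\;\frac{\rho_j}2+\frac{\eta}{\delta_j}
 \;\le\;\frac{\rho_j}2+\rho_J^2\;\le\;\rho_j\enspace.\]
So ii) applies. The quantity $\|z-a_j\|/(2\rho_j)$ is at most $1/2$ for $z=z_j$,
and each application of $N_j$ replaces it by at most its square. Let
$\tilde a_j$ be the result of $q(J)+3$ applications. Its distance from $a_j$ is
at most $2^{-2^{q(J)+3}}=\eta$, as required.

The output is $u=\tilde a_J+\rho_J\xi/2$. It satisfies $\|u-a_J\|\le\rho_J$ and
thus lies in $U_J$. It is generic because $\tilde a_J\in\Q(\gamma)^k$. The
number of steps is polynomial in $J$.
\qed
\end{proof}

\subsection{Eliminating Real Constants with a $\Pos(\cU)$-Oracle}
\label{sec:eliminate}
We turn to `$\subseteq$'. The first step is the standard removal of algebraic
relations among the constants, cf.\ \cite{CK99,ABKM}.

\begin{lemma}\label{lem:normal}
For every $L\in\BP(\PR)$ there are $k\ge1$ and a generic $c\in\R^k$ such that
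$L$ is decided in polynomial time by a Turing machine which may ask, for
programs $f$ in $k$ variables, whether $f(c)>0$.
\end{lemma}
\begin{proof}
Take a BSS machine for $L$ and give it one more, transcendental, constant. The
field generated by its constants has the form $\Q(c)(\theta)$ with $c$ generic
and $\theta$ algebraic over $\Q(c)$, of degree $d$ say. On a binary input, every
register holds a number $y_0+y_1\theta+\dots+y_{d-1}\theta^{d-1}$ with
$y_i\in\Q(c)$. The Turing machine keeps one growing program which computes,
from $c$, a numerator and a denominator for each $y_i$.

The coordinates of a sum, difference, product, or quotient are fixed rational
functions over $\Q(c)$ of the coordinates of the operands; for the quotient use
Cramer's rule. So an arithmetic step appends a bounded number of instructions.

Next, $\theta$ is the only root of its minimal polynomial in some interval with
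rational endpoints. Hence $\sum_iy_i\theta^i\ge0$ is a first-order property of
$(y,c)$. By quantifier elimination it is a fixed Boolean combination of strict
polynomial inequalities in $(y,c)$. After multiplication by even powers of the
denominators, these are queries of the permitted form.
\qed
\end{proof}

The second step is the lemma of \person{Aaronson} and \person{Drucker}. We
include a proof, with multiplicative weights \cite{FS} in place of their
minimax argument.

\begin{lemma}[majority certificates \cite{AD}]\label{lem:AD}
Let $X$ be a finite non-empty set, $S\subseteq\{0,1\}^X$, $\sigma\in S$, and
$m>3\log|X|$. Then there are partial functions $C_1,\ldots,C_m$ from $X$ to
$\{0,1\}$, each defined on at most $1+8\log|S|$ points, such that
\begin{itemize}
\item[a)] each $C_i$ has exactly one extension $\sigma_i$ in $S$;
\item[b)] for each $x\in X$, more than half of the values $\sigma_i(x)$ equal
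$\sigma(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mu$ be a probability distribution on $X$. Call a member of $S$ \emph{far}
if it differs from $\sigma$ on a set of measure greater than $1/10$. We build a
partial function, starting from the empty one, whose only extension in $S$ is
not far.

As long as it has far extensions, there is by averaging a point $x$ at which
more than a tenth of them differ from $\sigma$. Prescribe the value $\sigma(x)$
there. After at most $1+7\log|S|$ such steps no far extension is left, while
$\sigma$ is still an extension. Then, as long as there are at least two
extensions, choose a point at which they disagree and prescribe a value taken
by at most half of them. After at most $\log|S|$ further steps exactly one
remains.

Now give each $x\in X$ weight $1$. In round $i=1,\ldots,m$ apply this
construction with $\mu$ proportional to the weights, obtaining $C_i$ and
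$\sigma_i$, and double the weight of every $x$ with $\sigma_i(x)\ne\sigma(x)$.
Each round multiplies the total weight by at most $11/10$. If b) failed at some
$x$, we would get $2^{m/2}\le(11/10)^m|X|$. Since $(10\sqrt2/11)^3>2$, this
contradicts $m>3\log|X|$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The inclusion `$\supseteq$' was shown in Section~\ref{sec:store}. Let
$L\in\BP(\PR)$, and let $c\in\R^k$ be as in Lemma~\ref{lem:normal}.

For $t\ge1$ let $X_t$ be the set of programs in $k$ variables of length at most
$t$. Then $|X_t|\le2^{p(t)}$ for a polynomial $p$ with natural coefficients.
Every $u\in\R^k$ defines a function $\sigma_u:X_t\to\{0,1\}$, where
$\sigma_u(f)=1$ means $f(u)>0$. Put
\[S_t=\{\sigma_u: u\in\R^k\text{ generic}\}\enspace.\]
Fact~\ref{fact:signs}, with $r=2^{p(t)}$ and $d=2^t$, shows that $\log|S_t|$ is
polynomially bounded in $t$. Apply Lemma~\ref{lem:AD} to $\sigma_c\in S_t$ with
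$m=3p(t)+1$. This yields $C_1,\ldots,C_m$ and $\sigma_1,\ldots,\sigma_m$.

Define $U_{t,i}\subseteq\R^k$ by the inequality $1>0$ together with
\begin{itemize}
\item[\textbullet] $f>0$ for each $f$ with $C_i(f)=1$;
\item[\textbullet] $-f>0$ for each $f$ with $C_i(f)=0$ that does not compute
the zero polynomial.
\end{itemize}
A generic point $u$ lies in $U_{t,i}$ if and only if $\sigma_u$ extends $C_i$,
that is, if and only if $\sigma_u=\sigma_i$. Such a point exists because
$\sigma_i\in S_t$. So $U_{t,i}$ is a region of size polynomial in $t$.

Let $f\in X_t$. If $\sigma_i(f)=1$, then $f$ is positive at all generic points
of $U_{t,i}$. These are dense in the open set $U_{t,i}$, so $f\ge0$ throughout.
If $\sigma_i(f)=0$, then likewise $f\le0$ throughout $U_{t,i}$. In both cases
$f$ keeps the promise on $U_{t,i}$, and the answer is $\sigma_i(f)$.

List the regions $U_{t,i}$ in lexicographic order of $(t,i)$. The position of
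$U_{t,i}$ is at least $t$, is at most polynomial in $t$, and is easily computed.
We thus obtain a polynomial sequence of regions $\cU$. To find out whether
$f(c)>0$ for a program $f$ of length $t$, ask the oracle $\Pos(\cU)$ about $f$
on $U_{t,1},\ldots,U_{t,m}$ and take the majority. By Lemma~\ref{lem:AD}b) this
is correct. Hence $L\in\Pt^{\Pos(\cU)}$.
\qed
\end{proof}

\begin{corollary}\label{cor:equiv}
Conjecture~\eqref{eq:conj} holds if and only if, for every polynomial sequence
of regions $\cU$, some language in $\Pt^{\Pos}\poly$ agrees with $\Pos(\cU)$ on
all instances that keep the promise.
\end{corollary}
\begin{proof}
Let $u_j$ be the point output in Proposition~\ref{prop:store}. The language of
all $(j,f)$ with $f(u_j)>0$ is in $\BP(\PR)$ and agrees with $\Pos(\cU)$ by
\eqref{eq:generic}. This gives one direction. The other follows from
Theorem~\ref{thm:main} and \eqref{eq:easy}, since $\Pt^{\Pos}\poly$ is closed
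under polynomial time Turing reductions.
\qed
\end{proof}

\section{More Classes, and Upper Bounds}\label{sec:more}
A point of a region can be guessed and checked. The same holds for the sets
defined by certificates when the machine itself uses quantifiers, at the price
of one further block. This leads to our second main result.

\begin{theorem}\label{thm:PH}
\begin{itemize}
\item[a)] $\BP(\PR)\subseteq\exists\R\poly\cap\forall\R\poly$.
\item[b)] For every $\ell\ge1$,
\[\Sigma_\ell\R\poly\;\subseteq\;\BP(\Sigma^\ell_\R)\;\subseteq\;
  \Sigma_{\ell+1}\R\poly\cap\Pi_{\ell+1}\R\poly\enspace.\]
\item[c)] $\BP(\PHR)=\RPH\poly$.
\end{itemize}
\end{theorem}

\subsection{Guessing the Constants}
In the following statement the parameters may depend on the input length, and
their number may grow with it.

\begin{proposition}\label{prop:guess}
Fix $w\ge1$ and $L\subseteq\{0,1\}^*$. Suppose that for every $n$ there are a
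formula $\Phi_n(x,u)$ and a tuple $c_n$ of polynomially many reals such that
\begin{itemize}
\item[i)] a string $x\in\{0,1\}^n$ is in $L$ if and only if $\Phi_n(x,c_n)$
holds;
\item[ii)] $\Phi_n$ and $\neg\Phi_n$ are each equivalent, for all
$x\in\{0,1\}^n$ and all real $u$, to a $\Sigma_w$-formula of length polynomial
in $n$.
\end{itemize}
Then $L\in\Sigma_w\R\poly\cap\Pi_w\R\poly$.
\end{proposition}
\begin{proof}
For real $u$ let $\sigma_u:\{0,1\}^n\to\{0,1\}$ give the truth value of
$\Phi_n(\cdot,u)$, and let $S$ be the set of all these functions. For each $x$,
Fact~\ref{fact:QE} turns $\Phi_n(x,\cdot)$ into a quantifier-free formula in
$2^{n^{O(1)}}$ polynomials of degree $2^{n^{O(1)}}$. The signs at $u$ of these
polynomials, taken for all $2^n$ strings $x$, determine $\sigma_u$. As $u$ has
polynomially many coordinates, Fact~\ref{fact:signs} gives
$\log|S|\le n^{O(1)}$.

Apply Lemma~\ref{lem:AD} to $\sigma_{c_n}$ with $m=3n+1$, and put
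\[\Psi_i(u)\;:=\;\bigwedge_{C_i(y)=1}\Phi_n(y,u)\;\wedge
   \bigwedge_{C_i(y)=0}\neg\Phi_n(y,u)\enspace.\]
This formula is satisfiable, and each of its solutions $u$ has
$\sigma_u=\sigma_i$. Now consider
\begin{multline*}
 \exists u_1,\ldots,u_m\;\exists e_1,\ldots,e_m:\quad
 2(e_1+\dots+e_m)>m\\
 \wedge\;\bigwedge_{i=1}^m\Big[\Psi_i(u_i)\wedge
 \big(e_i=0\vee(e_i=1\wedge\Phi_n(x,u_i))\big)\Big]\enspace.
\end{multline*}
It holds exactly when $\sigma_i(x)=1$ for more than half of the indices $i$.
By Lemma~\ref{lem:AD}b) and i), this means $x\in L$.

Replace every occurrence of $\Phi_n$ or $\neg\Phi_n$ by its $\Sigma_w$-form,
with fresh bound variables. These occurrences are combined by $\wedge$ and
$\vee$ only, so their quantifier blocks can be merged. The result is a
$\Sigma_w$-formula of polynomial length with $x$ as its only free variables.
Taking it as advice gives $L\in\Sigma_w\R\poly$. The hypotheses are symmetric
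under complementation, so $L\in\Pi_w\R\poly$ as well.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:PH}]
For a), take a polynomial time machine for $L$. Let $\Phi_n(x,u)$ say that this
machine, with its constants replaced by $u$, accepts $x$ within its time bound
and without dividing by zero. For every $u$ the computation, cut off at the
time bound or at the first division by zero, is unique. It is described by an
existential formula of polynomial length, as in the proof of
$\NPR$-completeness of polynomial feasibility \cite{BSS,BCSS}. So both $\Phi_n$
and $\neg\Phi_n$ are existential, and Proposition~\ref{prop:guess} applies with
$w=1$.

For b), the first inclusion is \eqref{eq:easy}. For the second, describe the
underlying $\PR$-predicate existentially or universally so as to match the
innermost block. Then $\Phi_n$ is a $\Sigma_\ell$-formula, and both it and its
negation are $\Sigma_{\ell+1}$-formulas. Part c) is the union of b) over $\ell$.
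\qed
\end{proof}

\subsection{Consequences for Classical Complexity Classes}
By Theorem~\ref{thm:PH}a), conjecture~\eqref{eq:conj} holds if
$\exists\R\subseteq\Pt^{\Pos}\poly$. A counterexample would therefore show that
real feasibility cannot be decided in polynomial time without constants, even
on binary inputs and with advice.

The counting hierarchy $\CH$ is the union of the classes
$\mathrm C_0\Pt=\Pt$ and
$\mathrm C_{h+1}\Pt=\mathrm{PP}^{\mathrm C_h\Pt}$. The preprint \cite{Meiburg}
states
\begin{equation}\label{eq:Meiburg}
 \exists\R\subseteq\mathrm C_4\Pt\qquad\text{and}\qquad
 \Sigma_w\R\cup\Pi_w\R\subseteq\mathrm C_{9w+17}\Pt\quad(w\ge1)\enspace.
\end{equation}
The inclusion $\Sigma_2\R\subseteq\CH$ is also obtained in \cite{OpenAI}.

\begin{corollary}\label{cor:CH}
Given \eqref{eq:Meiburg}, the following hold.
\begin{itemize}
\item[a)] $\BP(\PR)\subseteq\mathrm C_4\Pt\poly$ and
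$\BP(\PHR)\subseteq\CH\poly$.
\item[b)] The bound $\PSPACE\poly$ is not attained by $\BP(\PHR)$, unless
$\PSPACE\subseteq\CH\poly$.
\item[c)] If $\mathrm{PP}\subseteq\Pt\poly$, then $\BP(\PHR)=\Pt\poly$. In
particular \eqref{eq:conj} then holds.
\end{itemize}
\end{corollary}
\begin{proof}
Part a) follows from Theorem~\ref{thm:PH}, and b) from a). Under the hypothesis
of c), $\mathrm C_h\Pt\subseteq\Pt\poly$ implies
$\mathrm C_{h+1}\Pt\subseteq\mathrm{PP}\poly\subseteq\Pt\poly$. By induction
$\CH\poly=\Pt\poly$. Now use a) and \eqref{eq:easy}.
\qed
\end{proof}

\subsection{Some Open Problems}
Corollary~\ref{cor:equiv} removes transcendental numbers from
conjecture~\eqref{eq:conj}. What remains is open already in dimension one.

\begin{problem}
For a polynomial sequence $\cU$ of regions in $\R$, can $\Pos(\cU)$ be solved in
$\Pt^{\Pos}\poly$?
\end{problem}
A related question is whether higher dimensions add anything.

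\begin{problem}
Does Theorem~\ref{thm:main} remain true when only regions in $\R^1$ are allowed?
\end{problem}
The extra block in Theorem~\ref{thm:PH}b) comes from the rejected inputs in a
certificate, which a nondeterministic machine cannot check.

\begin{problem}
Is $\BP(\NPR)=\exists\R\poly$?
\end{problem}

\section{Circuits with Arbitrary Real Constants}\label{sec:circuits}
A BSS machine uses the same finitely many constants for all inputs. A more
generous model is a family of \emph{real circuits}, one for each input length.
Their gates are arbitrary real constants, $+,-,\times$, and the test which
returns $1$ on positive numbers and $0$ otherwise. The model includes neural
networks of any depth with arbitrary real weights and a fixed piecewise
polynomial activation function. The upper bounds survive.

\begin{theorem}
A language decided by real circuits of polynomial size lies in
$\exists\R\poly\cap\forall\R\poly$. If a bounded number of real quantifier
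blocks is allowed in front of the circuits, the languages obtained are exactly
those in $\RPH\poly$.
\end{theorem}
\begin{proof}
Let $c_n$ be the tuple of constants in the $n$-th circuit, and replace it by
variables $u$. For all values of $u$ and of the inputs, the values of the gates
are the unique solution of a quantifier-free formula of polynomial length. So
acceptance and rejection are both existential. Proposition~\ref{prop:guess}
applies with $w=1$, or with $w=\ell+1$ when there are $\ell$ quantifier blocks
in front.

Conversely, let $L\in\Sigma_\ell\R\poly$. A circuit of polynomial size with the
advice built in can compute the $\Sigma_\ell$-sentence belonging to $x$ and
evaluate its quantifier-free part at given real numbers. Placing $\ell$
sufficiently long blocks in front of this circuit defines $L$.
\qed
\end{proof}

\section{Conclusion}
On binary inputs, the real constants of a polynomial time machine can be traded
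for a sequence of open sets of bounded dimension with short descriptions, and
conversely. One block of real quantifiers suffices to work with these sets. In
the real polynomial hierarchy, constants and even polynomially many real advice
numbers therefore give exactly the power of Boolean advice.

For deterministic machines the conjecture of \cite{ABKM} now amounts to one
concrete task: to find the sign of a straight-line program on a region whose
description is known, without guessing a point in it.

\end{document}
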